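\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\End}{\operatorname{End}}

\title{A Structure Theorem for PPT States of Low Rank\\ in All Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section*{Foreword}

An entangled state with positive partial transpose (PPT) has rank at least four \cite{HLVC}. For two qutrits, the states that attain this bound were described by Skowronek \cite[Chapter 9]{Thesis}, \cite{Sk} and, independently, by Chen and {\DJ}okovi\'c \cite{CD11}. Each of them is locally equivalent to the projection onto the complement of an orthogonal Unextendible Product Basis \cite{UPB}. It is an extreme PPT state, its partial transpose has rank four, and it is determined by the product vectors that span its kernel. The thesis \cite{Thesis} ends by asking whether algebraic geometry can also explain what Leinaas, Myrheim and Sollid \cite{LMS} found numerically in higher dimensions.

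Their findings led to a conjecture. The \emph{local ranks} of a state are the ranks $M$ and $N$ of its two reduced states. For $M,N\geqslant3$ the conjecture, as formulated in \cite{CD13}, has three parts.
\begin{enumerate}[(I)]
\item There is an extreme PPT state with local ranks $M,N$ and rank $M+N-2$.
\item No extreme PPT state with these local ranks has smaller rank.
\item If such an extreme state has rank $M+N-2$, then so does its partial transpose.
\end{enumerate}
Chen and {\DJ}okovi\'c \cite{CD13} added a fourth conjecture.
\begin{enumerate}[(I)]\setcounter{enumi}{3}
\item An extreme state of rank $M+N-2$ is the only PPT state with its range.
\end{enumerate}
They proved (I), and they proved (II) for $\min(M,N)\leqslant4$. They also proved (III) and (IV) under the assumption that the kernel meets the Segre variety transversely. Recently Zhang and Zhu \cite{ZZ} proved (II) for real states that equal their partial transposes, by means of a decomposition theorem for real flat bilinear forms.

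In this paper we prove (II), (III) and (IV) for all complex states, with no assumption of reality or transversality. We also show that the kernel of an extreme state of rank $M+N-2$ is spanned by a general Unextendible Product Basis, and that the product vectors in the kernel determine the state through linear equations. Thus the two-qutrit theorem holds in every dimension, except for the orthogonality of the basis, which is known to fail for $3\times4$ systems \cite{CD13}.

Our notion of splitting is the complex counterpart of the decomposition in \cite{ZZ}, but the proof is different. The argument of \cite{ZZ} diagonalizes commuting real symmetric operators and ends with a Sylvester--Gallai argument. We study instead the fibres of a bilinear map attached to the state, and the periods of a differential form on them. Section~\ref{secpairs} fixes the language and Section~\ref{secoutline} lists the steps of the proof. They are carried out in Sections~\ref{seckernel}--\ref{secperiods}, and the result is assembled in Theorem~\ref{main}.

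\section{The concept of splitting}\label{secpairs}

States are nonzero positive semidefinite operators on $U\otimes V$, where $U=\C^M$ and $V=\C^N$. We do not normalize them. We write $R(\rho)$, $r(\rho)$ and $\rho^{T_2}$ for the range, the rank and the partial transpose of $\rho$. Inner products are linear in the first argument. A PPT state is \emph{extreme} if it is not a sum of two non-proportional PPT states. As in \cite{Thesis}, a \emph{general Unextendible Product Basis} (gUPB) is a set of product vectors whose orthogonal complement is nonzero and contains no product vector.

\begin{definition}
A PPT state $\rho$ \textbf{splits} if it is a sum of two PPT states $\rho_1,\rho_2$ such that
\[
r(\rho)=r(\rho_1)+r(\rho_2),\qquad r(\rho^{T_2})=r(\rho_1^{T_2})+r(\rho_2^{T_2}).
\]
\end{definition}

An extreme state does not split. To study this property, put $E=R(\rho)$, $F=R(\rho^{T_2})$ and
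\[
B(x,y)=\rho^{1/2}(x\otimes y)\in E,\qquad C(x,y)=(\rho^{T_2})^{1/2}(x\otimes y^*)\in F,
\]
where $y^*$ is the complex conjugate of $y$. Then
\begin{equation}\label{eqpair}
\ip{B(x,y)}{B(x',y')}=\ip{C(x,y')}{C(x',y)}.
\end{equation}

\begin{definition}
A \textbf{PPT pair} on $U\times V$ consists of a bilinear map $B$ and a map $C$, linear in $x$ and antilinear in $y$, which take values in Hilbert spaces and satisfy \eqref{eqpair}. The spaces $E$ and $F$ are always the spans of the values of $B$ and $C$.
\end{definition}

By polarization, \eqref{eqpair} is equivalent to $\|B(x,y)\|=\|C(x,y)\|$. Restrictions of PPT pairs to subspaces are PPT pairs, and so are direct sums of pairs on the same space. Replacing $V$ by its conjugate space exchanges $B$ and $C$, so every statement about $B$ has a counterpart for $C$.

For subspaces $S\subset U$ and $T\subset V$, we write $B(S,T)$ for the span of the values on $S\times T$. The pair is \emph{nondegenerate} if $B(x,V)\neq0$ and $B(U,y)\neq0$ for all nonzero $x,y$. For the pair of a state, this says that the local ranks are $M$ and $N$. The forms $\ip{B(x,y)}{h}$ with $h\in E$ are the forms $\ip{x\otimes y}{\psi}$ with $\psi\in R(\rho)$, and such a form has rank one exactly when $\psi$ is a product vector.

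If $P\neq0,1$ and $Q$ are orthogonal projections on $E$ and $F$ such that
\begin{equation}\label{eqsplit}
\|PB(x,y)\|=\|QC(x,y)\|\quad\text{for all }x,y,
\end{equation}
then $\rho$ splits. Indeed, the operator $\rho_1=\rho^{1/2}P\rho^{1/2}$ has partial transpose $(\rho^{T_2})^{1/2}Q(\rho^{T_2})^{1/2}$, and similarly for $1-P$ and $1-Q$.

Finally, let $X(B)$ be the closure of the set of values of a bilinear map $B$. The Zariski and Euclidean closures agree, and $X(B)$ is an irreducible cone. Put
\[
\kappa(B)=M+N-\dim X(B).
\]
This is the dimension of a general fibre of $B$, where ``general'' means outside a proper Zariski closed set. We have $\kappa(B)\geqslant1$, because $B(cx,c^{-1}y)=B(x,y)$. For the pair of a state we also have $\kappa(B)\geqslant M+N-r(\rho)$.

\section{Outline of the proof}\label{secoutline}

The argument has five building blocks. In items 3--5 the state does not split and $\kappa(B)\geqslant2$.
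\begin{enumerate}
\item At infinity, the general fibres of $B$ approach product subspaces of $\Ker\rho$ of a special kind, which we call cuts. Each cut decomposes $E$ into two orthogonal summands.
\item A degree formula shows that $\kappa(B)=\kappa(C)$ and that $B$ and $C$ have the same cuts.
\item No nonzero vector of $E$ lies in one of the two summands for every cut.
\item It follows that $X(B)=E$ and $X(C)=F$, that the cuts span the kernel, and that they determine the state.
\item If $\kappa(B)\geqslant3$, the periods of the form $B(dx,y)$ are linear functions on $E$. This forces a product vector into the range, which is impossible.
\end{enumerate}

We use standard facts of complex algebraic geometry freely, among them resolution of singularities, generic smoothness and purity of the branch locus. We also need the following theorem of Deligne \cite[3.2.13(ii) and 3.2.14]{Deligne}.
\begin{quote}
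\emph{Let $Y$ be a smooth projective variety and $Z\subset Y$ a simple normal crossing divisor. Every global $1$-form with logarithmic poles along $Z$ is closed, and it vanishes if its class in $H^1(Y\setminus Z,\C)$ vanishes.}
\end{quote}

\section{Product vectors in the kernel}\label{seckernel}

Throughout this section $(B,C)$ is an arbitrary PPT pair. The first lemma is well known and is also the starting point of \cite[Section 9.4]{Thesis}.

\begin{lemma}\label{lemzero}
If $B(x,y)=0$, then $C(x,y)=0$, $B(x,V)\perp B(U,y)$ and $C(x,V)\perp C(U,y)$.
\end{lemma}
\begin{proof}
The two maps have equal norms. Hence $\ip{B(x,y')}{B(x',y)}=\ip{C(x,y)}{C(x',y')}=0$, and likewise with $B$ and $C$ exchanged.
\end{proof}

Call $(S,T)$ a \emph{zero pair} if $B(S,T)=0$. The cones $X'=X(B|_{S\times V})$ and $X''=X(B|_{U\times T})$ then lie in the orthogonal subspaces $E'=B(S,V)$ and $E''=B(U,T)$. For $x_0\in S$ and $y_0\in T$ we have
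\begin{equation}\label{eqlimit}
B(t^{-1}x_0+x,\;y_0+ty)=B(x_0,y)+B(x,y_0)+tB(x,y).
\end{equation}
Letting $t\to0$ gives $X'+X''\subset X(B)$.

\begin{definition}
A zero pair $(S,T)$ is a \textbf{cut} if $X'+X''=X(B)$, or equivalently if $\dim X'+\dim X''=\dim X(B)$. In that case $E=E'\oplus E''$, and $P_{S,T}$ denotes the orthogonal projection onto $E'$.
\end{definition}

The next lemma shows how cuts arise.

\begin{lemma}\label{lemexp}
Let $G$ be a smooth irreducible variety and $(x,y):G\dashrightarrow U\times V$ a rational map such that the values of $x$ span $U$ and those of $y$ span $V$. Let $D\subset G$ be an irreducible divisor along which $B(x,y)$ has no pole, and let $t$ be a rational function with a simple zero along $D$. There are decompositions $U=\bigoplus_{i\in\mathbb Z}U_i$ and $V=\bigoplus_{j\in\mathbb Z}V_j$ such that
\[
x=\sum_it^i\xi_i,\qquad y=\sum_jt^j\eta_j,
\]
where $\xi_i$ and $\eta_j$ are rational maps to $U_i$ and $V_j$ with no pole along $D$, whose values on $D$ span $U_i$ and $V_j$. Moreover:
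\begin{enumerate}[(a)]
\item $B(U_i,V_j)=0$ for $i+j<0$. Hence $B(x,y)=\sum_iB(\xi_i,\eta_{-i})$ on $D$.
\item The space $E_i=B(U_i,V_{-i})$ is orthogonal to $B(U_k,V)$ for $k<i$ and to $B(U,V_j)$ for $j<-i$. In particular, the $E_i$ are mutually orthogonal.
\item If the values of $B(x,y)$ on $D$ are dense in $X(B)$, then $(\bigoplus_{i\leqslant k}U_i,\bigoplus_{j<-k}V_j)$ is a cut for every $k$.
\end{enumerate}
\end{lemma}
\begin{proof}
Filter the linear forms $a$ on $U$ by the order of $a(x)$ along $D$. Split this filtration and take the dual decomposition of $U$. Do the same for $V$. This gives the expansions.

(a) Let $\mu$ be the least value of $i+j$ with $C(U_i,V_j)\neq0$, and suppose that $\mu<0$. Near a general point of $D$ choose local coordinates $(t,s)$. There $\|C(x,y)\|=\|B(x,y)\|$ is bounded. Put $t=\varepsilon z$ with $|z|=1$, multiply $C(x,y)$ by $\varepsilon^{-\mu}$ and let $\varepsilon\to0$. We obtain
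\[
\sum_{i+j=\mu}z^{i-j}\,C(\xi_i(s),\eta_j(s))=0\quad\text{on }D.
\]
The exponents $i-j$ are distinct, so every term vanishes. The function $C(\xi_i(s),\eta_j(s'))$ is holomorphic in $s$, antiholomorphic in $s'$, and zero for $s=s'$. It therefore vanishes identically. Thus $C(U_i,V_j)=0$ whenever $i+j=\mu$, a contradiction. Lemma~\ref{lemzero} transfers the conclusion to $B$.

(b) Apply Lemma~\ref{lemzero} to the zero pairs $(U_k,V_{-i})$ and $(U_i,V_j)$.

(c) The pair is a zero pair by (a). At a fixed point of $D$, again by (a),
\[
\sum_{i\leqslant k}B(\xi_i,\eta_{-i})=\lim_{\varepsilon\to0}B\Bigl(\sum_{i\leqslant k}\varepsilon^i\xi_i,\sum_{i\leqslant k}\varepsilon^{-i}\eta_{-i}\Bigr)\in X'.
\]
In the same way the sum over $i>k$ lies in $X''$. Hence $X(B)\subset X'+X''$.
\end{proof}

In the situation of the lemma, we write $B_i$ for the restriction of $B$ to $U_i\times V_{-i}$ and $P_i$ for the orthogonal projection onto $E_i$.

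Put $W=U\times V$. A \emph{model} of $B$ is a smooth variety $G$ that contains $W$ as a dense open subset, such that $G\setminus W$ is a simple normal crossing divisor and $B$ extends to a projective morphism $G\to E$. Models exist by resolution of singularities. We may also require that a given polynomial map on $W$ extend to a morphism from $G$ to a projective space. The components of $G\setminus W$ are the \emph{boundary components}. We denote the fibres of $B$ in $W$ and $G$ by $W_e$ and $G_e$. For general $e\in X(B)$, the fibre $G_e$ is smooth and projective. It meets only those boundary components that dominate $X(B)$, and they cut out a simple normal crossing divisor on it.

\begin{lemma}\label{lemconst}
Let $\phi$ be a bilinear map on $U\times V$ that vanishes on $S\times T$ for every cut $(S,T)$. Then $\phi$ is constant on each connected component of a general fibre of $B$. In particular, $\dim X(B\oplus\phi)=\dim X(B)$.
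\end{lemma}
\begin{proof}
Take a model and a boundary component $D$ that dominates $X(B)$. By Lemma~\ref{lemexp}(c), $\phi(U_i,V_j)=0$ for $i+j<0$, so $\phi(x,y)$ has no pole along $D$. Hence $\phi$ is regular on the general fibre $G_e$, which is projective.
\end{proof}

\section{A degree formula}\label{secdegree}

We now compare $B$ with $C$. If $\kappa(B)=1$, the induced rational map $[B]:\PP(U)\times\PP(V)\dashrightarrow\PP(E)$ is generically finite. We then define $\deg B$ as the product of the degree of this map and the degree of its image. If $\kappa(B)>1$, we put $\deg B=0$. A zero pair $(S,T)$ gives bilinear maps
\[
B'_{S,T}:S\times(V/T)\to E,\qquad B''_{S,T}:(U/S)\times T\to E,
\]
and each of them forms a PPT pair with the corresponding map induced by $C$.

\begin{lemma}\label{lemdegree}
Let $(B,C)$ be nondegenerate, with $M,N\geqslant2$. For general hyperplanes $U'\subset U$ and $V'\subset V$,
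\begin{equation}\label{eqdegree}
\deg B=\deg B|_{U'\times V}+\deg B|_{U\times V'}-\sum_{(S,T)}\deg B'_{S,T}\cdot\deg B''_{S,T}.
\end{equation}
The sum runs over the zero pairs with $S\neq0$ and $T\neq0$, and it has finitely many nonzero terms.
\end{lemma}
\begin{proof}
Put $n=M+N-2$. Let $G\to\PP(U)\times\PP(V)$ be a birational morphism from a smooth projective variety on which $[B]$ becomes a morphism. The hyperplane classes of $\PP(U)$, $\PP(V)$ and $\PP(E)$ pull back to classes $H_1$, $H_2$ and
\[
L=H_1+H_2-\sum_Dk_DD,
\]
where $k_D$ is the order of vanishing of $B$ along the divisor $D$. By Bertini's theorem, $L^n$, $H_1L^{n-1}$ and $H_2L^{n-1}$ are the first three degrees in \eqref{eqdegree}. It remains to compute $\sum_Dk_D\,D\cdot L^{n-1}$.

Let $(S,T)$ be a zero pair with $S,T\neq0$. Nondegeneracy gives $S\neq U$ and $T\neq V$. Blow up $\PP(S)\times\PP(T)$ in $\PP(U)\times\PP(V)$, and let $D_{S,T}$ be the exceptional divisor. A normal direction at $([x_0],[y_0])$ can be written as a point
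\[
[x_0\otimes y+x\otimes y_0]\in\PP\bigl((S\otimes V/T)\oplus(U/S\otimes T)\bigr).
\]
This identifies $D_{S,T}$ birationally with the join of two Segre varieties. By \eqref{eqlimit}, $B$ vanishes to order one along $D_{S,T}$, and $[B]$ restricts there to the map induced by $B'_{S,T}\oplus B''_{S,T}$. The two summands take values in orthogonal subspaces. So the image is the join of their images, and both the degree of the map and the degree of the image are multiplicative. If $\deg B'_{S,T}\deg B''_{S,T}>0$, the image has dimension $n-1$. The centre of $D_{S,T}$ on $G$ is then a divisor $D$, with
\[
k_D=1,\qquad D\cdot L^{n-1}=\deg B'_{S,T}\cdot\deg B''_{S,T}.
\]
Distinct pairs give distinct divisors.

Conversely, suppose that $k=k_D>0$ and $D\cdot L^{n-1}\neq0$. Lift the two projections of $G$ to rational maps $x,y$ that are regular and nonzero at a general point of $D$. Apply Lemma~\ref{lemexp} to $(x,t^{-k}y)$. Then $U_0\neq0$ and $V_{-k}\neq0$. The cone over $[B](D)$ has dimension $M+N-2$ and lies in $\bigoplus_iX(B_i)$. For every $i$ with $U_i\oplus V_{-i}\neq0$ we have
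\[
\dim X(B_i)\leqslant\dim U_i+\dim V_{-i}-1.
\]
Hence $0$ and $k$ are the only such indices. This means that
\[
x=\xi_0+t^k\xi_k,\qquad y=\eta_{-k}+t^k\eta_0.
\]
Put $S=U_0$ and $T=V_{-k}$. The birational map from $G$ to the blow-up sends $D$ into $D_{S,T}$ by $[\xi_0\otimes\eta_0+\xi_k\otimes\eta_{-k}]$, and $[B]|_D$ factors through this map. Since $[B](D)$ has dimension $n-1$, the divisor $D$ dominates $D_{S,T}$. The two divisors therefore define the same valuation, and $D$ is one of those found above.
\end{proof}

\begin{proposition}\label{propdim}
For every PPT pair, $\dim X(B)=\dim X(C)$. Consequently $\kappa(B)=\kappa(C)$, and $B$ and $C$ have the same cuts.
\end{proposition}
\begin{proof}
We first show by induction on $M+N$ that $\deg B=\deg C$. Both degrees are $0$ for a degenerate pair. Both are $1$ for a nondegenerate pair with $M=1$ or $N=1$. Otherwise apply \eqref{eqdegree} to $B$ and to $C$, with hyperplanes that are general for both. The zero pairs are the same, and the right-hand sides agree term by term by induction.

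Next, for $B\neq0$,
\[
\dim X(B)=\max\{\dim U'+\dim V'-1:\ U'\subset U,\ V'\subset V,\ \deg B|_{U'\times V'}>0\}.
\]
The inequality $\geqslant$ is clear. For the converse, take a general point $(x,y)$. The space $B(x,V)+B(U,y)$ has dimension $\dim X(B)$. Choose a basis of it consisting of $B(x,y)$ and vectors $B(u_a,y)$, $B(x,v_b)$. Then take for $U'$ the span of $x$ and the $u_a$, and for $V'$ the span of $y$ and the $v_b$.

The same formula holds for $C$, so the dimensions agree. Applying this also to the restrictions to $S\times V$ and $U\times T$ gives the statement about cuts.
\end{proof}

\section{A criterion for splitting}\label{seccriterion}

From now on, $\rho$ is a PPT state with local ranks $M,N$ and $(B,C)$ is its pair. For a nonzero vector $h\in E$ put
\[
U_h=\{x:B(x,V)\perp h\},\qquad V_h=\{y:B(U,y)\perp h\},
\]
and define
\[
\pi_h(x,y)=(x+U_h)\otimes(y+V_h)\in(U/U_h)\otimes(V/V_h).
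\]

\begin{proposition}\label{propcriterion}
If $\rho$ does not split, then $\kappa(B\oplus\pi_h)=1$ for every nonzero $h\in E$.
\end{proposition}
\begin{proof}
Choose inner products on the two quotients. Together with its partial conjugate $\pi'_h$, the map $\pi_h$ forms a PPT pair. Hence $\hat B=B\oplus\pi_h$ and $\hat C=C\oplus\pi_h'$ form a PPT pair, with value spaces $\hat E$ and $\hat F$. Suppose that $\kappa(\hat B)\geqslant2$. In this proof, cuts are those of $\hat B$. By Proposition~\ref{propdim} they are also those of $\hat C$.

A cut $(S,T)$ satisfies $\pi_h(S,T)=0$, so $S\subset U_h$ or $T\subset V_h$. Call it a left cut if $S\subset U_h$, and a right cut otherwise. Let $\tilde U\subset U_h$ be the sum of the spaces $S$ over the left cuts, and $\tilde V\subset V_h$ the sum of the spaces $T$ over the right cuts. The map
\[
\pi(x,y)=(x+\tilde U)\otimes(y+\tilde V)
\]
vanishes on every cut. By Lemma~\ref{lemconst}, the variety $Y=X(\hat B\oplus\pi)$ has the same dimension as $X(\hat B)$. If $\tilde U$ and $\tilde V$ were both zero, this dimension would be $M+N-1$, contrary to our assumption. Hence
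\[
\tilde E=B(\tilde U,V)+B(U,\tilde V)=\hat B(\tilde U,V)+\hat B(U,\tilde V)
\]
is nonzero. It is also a proper subspace of $E$, since it is orthogonal to $h$. Define $\tilde F$ from $C$ in the same way, and let $P$ and $Q$ be the orthogonal projections onto $\tilde E$ and $\tilde F$. We shall prove \eqref{eqsplit}.

Let $\Pi$ and $\Pi'$ be the orthogonal projections of $\hat E$ and $\hat F$ with kernels $\tilde E$ and $\tilde F$. Since $\|\hat B\|^2=\|PB\|^2+\|\Pi\hat B\|^2$, and similarly for $\hat C$, it suffices to show that
\begin{equation}\label{eqPi}
\|\Pi\hat B(x,y)\|=\|\Pi'\hat C(x,y)\|.
\end{equation}

Let $(S,T)$ be a right cut. The map $\pi$ vanishes on $U\times T$, so \eqref{eqlimit}, applied to $\hat B\oplus\pi$, gives
\[
Y\supset X\bigl((\hat B\oplus\pi)|_{S\times V}\bigr)+\bigl(X(\hat B|_{U\times T})\oplus0\bigr).
\]
The two summands lie in complementary subspaces. Their sum is therefore closed and has dimension at least $\dim X(\hat B)=\dim Y$. As $Y$ is irreducible, equality holds. It follows that $Y$ is mapped into itself by $R\oplus1$, where $R$ is the orthogonal projection of $\hat E$ with kernel $\hat B(U,T)$. For a left cut the same holds with kernel $\hat B(S,V)$.

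Choose finitely many of these projections whose kernels span $\tilde E$. Their product is the identity on $\tilde E^\perp$ and a strict contraction on $\tilde E$, so its powers converge to $\Pi$. Therefore $Y$ is mapped into itself by $\Pi\oplus1$.

Both sides of \eqref{eqPi} depend only on the classes of $x$ and $y$ modulo $\tilde U$ and $\tilde V$. So we may assume that $\pi(x,y)\neq0$. By the previous paragraph there is a sequence $(x_k,y_k)$ with
\[
\hat B(x_k,y_k)\to\Pi\hat B(x,y),\qquad\pi(x_k,y_k)\to\pi(x,y).
\]
After replacing it by $(c_kx_k,c_k^{-1}y_k)$ for suitable $c_k$, the classes of $x_k$ and $y_k$ converge to those of $x$ and $y$. Then
\[
\|\Pi\hat B(x,y)\|=\lim_k\|\hat C(x_k,y_k)\|\geqslant\lim_k\|\Pi'\hat C(x_k,y_k)\|=\|\Pi'\hat C(x,y)\|.
\]
Exchanging $\hat B$ and $\hat C$ gives the opposite inequality. Thus \eqref{eqsplit} holds and $\rho$ splits, a contradiction.
\end{proof}

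A \emph{cylinder over} a subspace $E_0\subset E$ is the preimage of a subset of $E_0$ under the orthogonal projection. If a hypersurface is such a cylinder, its normal vectors at smooth points lie in $E_0$.

\begin{corollary}\label{corcriterion}
Suppose that $\rho$ does not split and $\kappa(B)\geqslant2$.
\begin{enumerate}[(a)]
\item The projections $P_{S,T}$ have no common eigenvector.
\item No irreducible hypersurface in $E$ is, for every cut, a cylinder over $E'$ or over $E''$.
\item The range of $\rho$ contains no product vector.
\end{enumerate}
\end{corollary}
\begin{proof}
If $h$ is a common eigenvector, every cut satisfies $S\subset U_h$ or $T\subset V_h$. Lemma~\ref{lemconst} then gives $\kappa(B\oplus\pi_h)=\kappa(B)\geqslant2$, which contradicts Proposition~\ref{propcriterion}. This proves (a). Part (b) follows by taking a normal vector at a smooth point. For (c), if the form $\ip{B}{h}$ has rank one, then $\pi_h$ is a multiple of it, and again $\kappa(B\oplus\pi_h)=\kappa(B)$.
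\end{proof}

\section{The kernel must be spanned by a gUPB}\label{secgupb}

The commutation argument in part (a) below is the one used for Harrison's centre of a form \cite{Harrison}.

\begin{proposition}\label{propspan}
Suppose that $\rho$ does not split and $\kappa(B)\geqslant2$.
\begin{enumerate}[(a)]
\item $X(B)=E$.
\item The general fibre of $B$ is connected.
\item The spaces $S\otimes T$, where $(S,T)$ runs over the cuts, span $\Ker\rho$.
\end{enumerate}
The corresponding statements hold for $C$ and $\rho^{T_2}$.
\end{proposition}
\begin{proof}
(a) Suppose that $X(B)\neq E$. Let $I_d$ be the nonzero homogeneous part of lowest degree of its ideal. Since $X(B)$ spans $E$, we have $d\geqslant2$. We regard the elements of $I_d$ as symmetric $d$-linear forms.

For a cut, $X(B)$ is the product $X'\times X''$, so its ideal is generated by the ideals of the factors. By minimality of $d$, every $g\in I_d$ is a sum $g'+g''$ of two elements of $I_d$, depending only on the $E'$ and the $E''$ components respectively. With $P=P_{S,T}$, this gives
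\[
g(Pa,b,\dots)=g'(a,b,\dots)=g(a,Pb,\dots).
\]
Let $\tilde P$ be the projection of another cut. Using the same identity for $\tilde P$, first with $g'$ and then with $g$, we find
\[
g(P\tilde Pa,b,\dots)=g'(a,\tilde Pb,\dots)=g(Pa,\tilde Pb,\dots)=g(\tilde PPa,b,\dots).
\]
Thus the proper subspace $E_0=\{a:g(a,\dots)=0\text{ for all }g\in I_d\}$ is invariant under all the projections and contains the images of their commutators. The projections therefore preserve $E_0^\perp\neq0$ and commute on it. They have a common eigenvector there, contrary to Corollary~\ref{corcriterion}(a).

(b) Let $K$ be the algebraic closure of the function field $\C(E)$ in $\C(W)$. We must show that $K=\C(E)$. Otherwise $K$ is ramified along some irreducible hypersurface $\Delta\subset E$, by purity of the branch locus and simple connectedness of $E$.

Fix a cut and put $W'=S\times V$, $W''=U\times T$. The substitution in \eqref{eqlimit} embeds $K$ into the function field of $W'\times W''\times\C$. The divisor $t=0$ dominates $E$, so its valuation is trivial on $\C(E)$, and hence on $K$. Restriction to this divisor embeds $K$ into $\C(W'\times W'')$ over $\C(E)$, where $W'\times W''$ maps to $E'\times E''$ by the product of the two restrictions of $B$.

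Over dense Zariski open subsets of $E'$ and $E''$, the components of the fibres of these restrictions form finite unramified coverings. The algebraic closure of $\C(E)$ in $\C(W'\times W'')$ is the function field of the product of the two coverings. So $K$ is unramified over the product of the two open sets, and $\Delta$ is a cylinder over $E'$ or over $E''$. This holds for every cut, contrary to Corollary~\ref{corcriterion}(b).

(c) Let $\phi$ be a bilinear form that vanishes on all cuts. We must show that it is a linear function of $B$. By Lemma~\ref{lemconst} and (b), $\phi=\psi\circ B$ for a rational function $\psi$ on $E$, homogeneous of degree one. For a cut, letting $t\to0$ in \eqref{eqlimit} gives
\[
\psi\bigl(B(x_0,y)+B(x,y_0)\bigr)=\phi(x_0,y)+\phi(x,y_0)
\]
for general arguments. Hence $\psi$ is the sum of a rational function on $E'$ and a rational function on $E''$. Each of its polar hypersurfaces is therefore a cylinder over $E'$ or over $E''$. By Corollary~\ref{corcriterion}(b) there is no such hypersurface. So $\psi$ is a polynomial, and it is linear.

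The last assertion follows because $\kappa(C)=\kappa(B)$.
\end{proof}

\section{Recovering the state from its kernel}\label{secrecover}

Reconstruction of a PPT state from product vectors in its kernel was studied in \cite{HHMS}, and was proved for two qutrits in \cite{Sk,CD11}. We can now prove it in general.

\begin{proposition}\label{proprecover}
Suppose that $\rho$ does not split and $\kappa(B)\geqslant2$. Let $H$ be a Hermitian operator such that
\begin{equation}\label{eqlinear}
H(x\otimes y)=0\quad\text{and}\quad H^{T_2}(x\otimes y^*)=0\qquad\text{whenever }x\otimes y\in\Ker\rho.
\end{equation}
Then $H$ is a real multiple of $\rho$.
\end{proposition}
\begin{proof}
Let $\mathcal A$ be the space of Hermitian operators on $E$ that commute with all $P_{S,T}$. Define $\mathcal A'$ on $F$ in the same way, using $C$. For $A\in\mathcal A$, the expression $\ip{AB(x,y')}{B(x',y)}$ vanishes if $(x,y)$ or $(x',y')$ belongs to a cut. By Proposition~\ref{propspan}(c) for $C$, there is a unique Hermitian operator $A'$ on $F$ with
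\[
\ip{AB(x,y')}{B(x',y)}=\ip{A'C(x,y)}{C(x',y')}.
\]
Taking $(x,y')$ in a cut shows that $A'\in\mathcal A'$. By symmetry, $A\mapsto A'$ is a linear bijection from $\mathcal A$ onto $\mathcal A'$, and it sends $1$ to $1$.

Setting $x'=x$ and $y'=y$ gives $\ip{AB}{B}=\ip{A'C}{C}$. The values of $B$ and $C$ are dense in $E$ and $F$, so $A\geqslant0$ if and only if $A'\geqslant0$. The bijection therefore preserves the extreme points of the order interval $[0,1]$. These are the projections, because $\mathcal A$ and $\mathcal A'$ are the Hermitian parts of $*$-algebras. A projection in $\mathcal A$ other than $0$ and $1$ would thus satisfy \eqref{eqsplit}. Hence $\mathcal A$ consists of scalars.

By Proposition~\ref{propspan}(c), the first condition in \eqref{eqlinear} gives $H=\rho^{1/2}A\rho^{1/2}$ for a Hermitian operator $A$ on $E$. The second condition gives $AB(S,V)\perp B(U,T)$ for every cut. So $A\in\mathcal A$.
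\end{proof}

\section{Periods along the fibres}\label{secperiods}

It remains to exclude $\kappa(B)\geqslant3$. For this we use the $E$-valued $1$-form
\[
\theta=B(dx,y)
\]
on $W=U\times V$.

\begin{lemma}\label{lemlog}
Let $D$ be a boundary component of a model of an arbitrary PPT pair. In the notation of Lemma~\ref{lemexp}, put $H_D=\sum_iiP_i$. Then $\theta-H_DB\,dt/t$ has no pole along $D$, and its pullback to $D$ is $\sum_iB(d\xi_i,\eta_{-i})$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lemexp}(a),
\[
\theta=\sum_{i+j\geqslant0}t^{i+j}B(d\xi_i,\eta_j)+\Bigl(\sum_{i+j\geqslant0}i\,t^{i+j}B(\xi_i,\eta_j)\Bigr)\frac{dt}{t}.
\]
On $D$, the expression in parentheses equals $H_DB$.
\end{proof}

Thus $\theta$ has logarithmic poles along the boundary. Suppose that $X(B)=E$, and fix a model. Choose an open set $E^\circ\subset E$, the complement of a hypersurface, over which the model and all strata of its boundary are smooth. Over $E^\circ$ the fibres $W_e$ form a locally trivial fibration, and $\theta$ is closed on each of them by Deligne's theorem. A \emph{period} of $B$ is a holomorphic germ
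\[
e\longmapsto\oint_{\gamma(e)}\theta\in E,
\]
where $\gamma(e)$ is a $1$-cycle in $W_e$ that varies continuously with $e$. A period can be continued analytically along every path in $E^\circ$, and it remains a period. It is homogeneous of degree one, as the scaling $(x,y)\mapsto(cx,y)$ shows.

We need a standard statement of Lefschetz type, whose proof we include.

\begin{lemma}\label{lemlefschetz}
Let $\pi:Y\to\PP^m$ be a morphism from a smooth connected projective variety, with $\dim\pi(Y)\geqslant2$. Suppose that the preimage of some hyperplane is a divisor with smooth components $D_k$. Then $\bigoplus_kH_1(D_k,\Q)\to H_1(Y,\Q)$ is surjective.
\end{lemma}
\begin{proof}
Otherwise, by the Hodge decomposition, some nonzero holomorphic $1$-form $\alpha$ pulls back to zero on every $D_k$. Let $\omega$ be a K\"ahler form on $Y$, let $\omega_0$ be the normalized Fubini--Study form, and put $l=\dim Y$. If $m_k$ is the multiplicity of $D_k$, then
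\[
\int_Y\sqrt{-1}\,\alpha\wedge\bar\alpha\wedge\pi^*\omega_0\wedge\omega^{l-2}=\sum_km_k\int_{D_k}\sqrt{-1}\,\alpha\wedge\bar\alpha\wedge\omega^{l-2}=0.
\]
But the first integrand is nonnegative, and it is positive wherever $\alpha\neq0$ and $d\pi$ has rank at least two.
\end{proof}

\begin{proposition}\label{proplinear}
If $\rho$ does not split and $\kappa(B)\geqslant3$, then every period of $B$ is a linear function on $E$.
\end{proposition}
\begin{proof}
By Proposition~\ref{propspan}, $X(B)=E$ and the general fibre is connected. Let $\Delta$ be an irreducible component of $E\setminus E^\circ$. We shall show that the periods extend across a general point of $\Delta$. Let $h\neq0$ be normal to $\Delta$ at a smooth point. Choose a model $G$ on which $\pi_h$ extends to a morphism to the projective closure of its target. Let $\mathcal D$ be the set of boundary components that dominate $E$ and along which $\pi_h$ has a pole.

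Take $D\in\mathcal D$ and use the notation of Lemma~\ref{lemexp}. Since $D$ dominates $E$, we have $E=\bigoplus_iE_i$ and $X(B_i)=E_i$. Suppose that $h\in E_i$ for some $i$. By Lemma~\ref{lemexp}(b), $U_k\subset U_h$ for $k<i$ and $V_j\subset V_h$ for $j<-i$. The classes $x+U_h$ and $y+V_h$ then have orders at least $i$ and $-i$ along $D$, so $\pi_h$ has no pole there. This contradiction shows that $\Delta$ is not a cylinder over any $E_i$.

Choose $E_i^\circ\subset E_i$ for $B_i$ as $E^\circ$ was chosen for $B$. Let $\Sigma$ be the union of the cylinders $P_i^{-1}(E_i\setminus E_i^\circ)$, over all $D\in\mathcal D$ and all $i$. We have just shown that $\Delta\not\subset\Sigma$.

Fix a general point $e_0\in E$. By Proposition~\ref{propcriterion}, the image of $G_{e_0}$ under $\pi_h$ has dimension $\kappa(B)-1\geqslant2$. So Lemma~\ref{lemlefschetz} applies to the hyperplane at infinity. The map $H_1(W_{e_0})\to H_1(G_{e_0})$ is surjective, and its kernel is generated by small loops around the boundary. Consequently $H_1(W_{e_0},\Q)$ is spanned by loops of two kinds:
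\begin{enumerate}[1)]
\item small loops around a boundary component $D$;
\item loops obtained by pushing off $D$ a loop $\gamma\subset D\cap G_{e_0}$, where $D\in\mathcal D$.
\end{enumerate}
In the second case we may take $\gamma$ in the Zariski open part of $D$ where $t$ is a local equation of the whole boundary and all $\xi_i,\eta_j$ are regular. Loops of both kinds can be moved continuously with $e$.

By Lemma~\ref{lemlog}, a loop of the first kind has the linear period $2\pi\sqrt{-1}\,H_De$. For the second kind, the form $\theta-H_De\,dt/t$ is regular and closed on $G_e$ near $\gamma(e)$. The period is therefore an integer multiple of $2\pi\sqrt{-1}\,H_De$ plus
\[
\sum_i\oint_{\gamma(e)}B(d\xi_i,\eta_{-i}).
\]
The map $(\xi_i,\eta_{-i})$ sends $\gamma(e)$ to a loop in the fibre of $B_i$ over $P_ie$. So the $i$-th term is a period of $B_i$ evaluated at $P_ie$. It follows that every period of $B$ at $e_0$ can be continued along every path in $E\setminus\Sigma$.

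Now take a ball centred at any point of $\Delta\setminus\Sigma$ and disjoint from $\Sigma$, and choose $e_0$ in it. All periods at $e_0$ extend holomorphically to this ball. In particular, they are unchanged by a small loop around $\Delta$. Such loops and their conjugates, for all components $\Delta$, generate the fundamental group of $E^\circ$. Hence the periods are single-valued on $E^\circ$. They extend holomorphically outside a set of codimension two, and so to all of $E$. An entire function that is homogeneous of degree one is linear.
\end{proof}

\begin{proposition}\label{propnonlinear}
If $\rho$ does not split and $\kappa(B)\geqslant2$, then some period of $B$ is not linear.
\end{proposition}
\begin{proof}
Suppose that $\oint_\gamma\theta=A_\gamma e$ for all cycles $\gamma$, with constant operators $A_\gamma$. Then $\gamma\mapsto A_\gamma$ is a monodromy-invariant class in $H^1(W_e,\End E)$.

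We first extend this class to $W^\circ=W\cap B^{-1}(E^\circ)$. After shrinking $E^\circ$, a general affine subspace of $W$ of dimension $\dim E$ meets $W^\circ$ in a finite covering of $E^\circ$. Hence $H^2(E^\circ,\C)\to H^2(W^\circ,\C)$ is injective. The fibres are connected by Proposition~\ref{propspan}(b), so the Leray spectral sequence shows that every invariant class in $H^1(W_e,\C)$ comes from $H^1(W^\circ,\C)$.

The set $W^\circ$ is the complement of a hypersurface in the vector space $W$. If $f_k$ are the irreducible factors of its equation, then $H^1(W^\circ,\C)$ is spanned by the classes of $df_k/f_k$. So there are $A_k\in\End E$ such that
\[
\Xi=\theta-\sum_kA_kB\,\frac{df_k}{f_k}
\]
has zero periods on the fibres.

On a model $G$, the form $\Xi$ is logarithmic over $E^\circ$. By Deligne's theorem it vanishes on the fibres $G_e$. Over $E^\circ$ it is therefore a section of $B^*\Omega^1_E\otimes E$. The fibres $G_e$ are projective and connected, so $\Xi=B^*\Lambda$ for a regular $E$-valued $1$-form $\Lambda$ on $E^\circ$.

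Next we remove the poles of $\Lambda$. Let $\Delta=\{\delta=0\}$ be a component of $E\setminus E^\circ$, with $\delta$ irreducible. Since $G\to E$ is surjective, some irreducible divisor $D\subset G$ dominates $\Delta$. Along $D$ the form $\Xi$ has at most a logarithmic pole, and its residue is a constant operator applied to $B$. For the terms containing $df_k/f_k$ this is clear. For $\theta$ it follows from Lemma~\ref{lemlog} if $D$ is a boundary component, and otherwise $\theta$ is regular along $D$.

At a general point of $D$, the map $B$ has the local form $(t,s,u)\mapsto(t^m,s)$, where the first coordinate on $E$ is $\delta$. Hence $\Lambda$ has at most a logarithmic pole along $\Delta$, with residue $A_\Delta e$ for a constant operator $A_\Delta$. Subtracting the forms $A_\Delta e\,d\delta/\delta$ from $\Lambda$ leaves a form $\Lambda_0$ that is regular on all of $E$. Each $\delta\circ B$ is a product of some of the $f_k$. So, with new constants $A_k$,
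\begin{equation}\label{eqfinal}
\theta-B^*\Lambda_0=\sum_kA_kB\,\frac{df_k}{f_k}.
\end{equation}

The left-hand side is regular on $W$. Taking residues, we see that $f_k$ divides every component of $A_kB$. If $A_k\neq0$, then $f_k$ divides a nonzero bilinear form $\ip{B}{h}$. By Corollary~\ref{corcriterion}(c) this form has rank at least two, so it is an irreducible polynomial. Thus $f_k$ is proportional to $\ip{B}{h}$ and is constant on the fibres of $B$. Equation \eqref{eqfinal} now says that $\theta$ vanishes on the general fibre. But the vector $(x,-y)$ is tangent to the fibre at $(x,y)$, and $\theta$ takes on it the value $B(x,y)\neq0$.
\end{proof}

\section{The main result}\label{secmain}

We regard a state as an operator on the tensor product of the supports of its reduced states.

\begin{theorem}\label{main}
Let $\rho$ be a PPT state with local ranks $M$ and $N$, and suppose that
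\[
\min\{r(\rho),r(\rho^{T_2})\}\leqslant M+N-2.
\]
Then either $\rho$ splits, or all of the following hold.
\begin{enumerate}[(a)]
\item $r(\rho)=r(\rho^{T_2})=M+N-2$.
\item The kernels of $\rho$ and $\rho^{T_2}$ are spanned by general Unextendible Product Bases.
\item The Hermitian solutions of the linear equations \eqref{eqlinear} are the real multiples of $\rho$.
\item Every PPT state whose range is contained in $R(\rho)$ is proportional to $\rho$. In particular, $\rho$ is extreme.
\end{enumerate}
\end{theorem}
\begin{proof}
Suppose that $\rho$ does not split. By Proposition~\ref{propdim} and the hypothesis, $\kappa(B)=\kappa(C)\geqslant2$. Propositions~\ref{proplinear} and~\ref{propnonlinear} together exclude $\kappa(B)\geqslant3$. So $\kappa(B)=\kappa(C)=2$, and Proposition~\ref{propspan}(a) gives (a).

Part (b) follows from Proposition~\ref{propspan}(c) and Corollary~\ref{corcriterion}(c), applied to $\rho$ and to $\rho^{T_2}$. Part (c) is Proposition~\ref{proprecover}.

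For (d), a PPT state with range in $R(\rho)$ annihilates $\Ker\rho$. By Lemma~\ref{lemzero} it satisfies \eqref{eqlinear}, so (c) applies.
\end{proof}

\begin{corollary}
Every extreme PPT state with local ranks $M,N$ has rank at least $M+N-2$. If equality holds, the state has properties (a)--(d). Hence conjectures (II), (III) and (IV) are true.
\end{corollary}
\begin{proof}
An extreme state does not split.
\end{proof}

The bound is attained for all $M,N\geqslant3$, by the examples of Chen and {\DJ}okovi\'c \cite{CD13} that prove (I). Splitting repeatedly gives the complex form of the decomposition theorem of \cite{ZZ}.

\begin{corollary}
Every PPT state $\rho$ is a sum of PPT states $\rho_k$, with local ranks $M_k,N_k$, such that
\[
r(\rho)=\sum_kr(\rho_k),\qquad r(\rho^{T_2})=\sum_kr(\rho_k^{T_2}),\qquad M_k+N_k\leqslant\min\{r(\rho_k),r(\rho_k^{T_2})\}+2.
\]
Each summand for which equality holds in the last relation is extreme.
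\end{corollary}
\begin{proof}
Split until no summand splits, and apply Theorem~\ref{main} to each summand.
\end{proof}

\begin{remark}
An entangled two-qutrit PPT state of rank four cannot split, since PPT states of rank at most three are separable \cite{HLVC}. Its local ranks are both three, since PPT states on $\C^2\otimes\C^3$ are separable \cite{HHH}. Theorem~\ref{main} therefore contains the main theorem of \cite{Thesis}, apart from the reduction of the gUPB to an orthogonal one. That reduction does not extend to $3\times4$ states of rank five \cite{CD13}.
\end{remark}

\section*{Conclusion}

Together with the examples of \cite{CD13}, Theorem~\ref{main} shows that for $M,N\geqslant3$ the lowest rank of an extreme PPT state with local ranks $M,N$ is exactly $M+N-2$. States of this rank have the structure predicted in \cite{LMS} and \cite{CD13}, whether or not their kernels meet the Segre variety transversely.

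We have not given a normal form for these states. For two qutrits they are parametrized, up to local equivalence, by four positive numbers \cite{Thesis}. In higher dimensions each state is determined by the product vectors in its kernel, but an explicit description of the configurations that occur remains to be found.

\end{document}
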